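\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\expec}{\mathbf{E}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\fl}{\mathsf{FL}}
\newcommand{\mf}{\mathsf{MF}}
\newcommand{\cai}{C_{\mathrm{Ai}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}

\title{Mean Field Pricing of Shared Vehicles beyond Hub-and-Spoke Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic pricing of $m$ vehicles that customers move among $n$
locations, a problem faced by car-sharing, bike-sharing and
ride-hailing platforms. When $m$ and $n$ grow in proportion, static
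prices can lose a constant fraction of the optimal profit, and
asymptotically optimal policies have been known for networks organized
around hubs. For exponential demand, we give an asymptotically optimal
policy that needs no hubs. It applies to every gravity network with
diffuse traffic, and to every fully connected network with comparable
demand rates. Its prices come from a concave program in which each
location is represented by a birth--death chain. For general smooth
demand, we show that on every network, prices that depend on the
inventories at the two ends of a trip lose only an $O((n/m)^2)$
fraction of the fluid bound, improving the known guarantee of order
$n/m$. In large networks we find the best constant in this bound, which
is determined by the first zero of the Airy function.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider a platform that sells one-way trips using a fixed fleet of
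vehicles. Each sale moves a vehicle, and so changes which sales are
possible later. This feature is common to many services.

In car sharing and bike sharing, a customer can start a trip only at a
station that holds a vehicle. Operators use surcharges to protect
stations that are nearly empty, and rebates to attract vehicles to them.
In ride hailing, a fare determines both the revenue from a ride and the
chance that a driver ends up in another neighborhood. In one-way truck
rental, the same trade-off is made between cities.

These systems often have many locations and only a few vehicles at each.
Stock-outs are then a regular event, and a fluid model, which ignores
them, overstates the attainable profit by a constant factor. The exact
dynamic program accounts for them, but has exponentially many states.
\citet{bbc21} overcome this difficulty for hub-and-spoke networks, in
which a well-stocked hub separates the small locations from each other.
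Their guarantee does not cover networks in which most trips run from one
small location to another.

In this paper, we obtain asymptotically optimal prices for such networks
when demand is exponential in price. We describe each location by a
birth--death chain, and couple these chains through a concave program
that divides the fleet among them. The resulting price is a base fare,
plus one term that depends on the inventory at the origin and one that
depends on the inventory at the destination. The main difficulty is to
show that no policy can gain from correlating the inventories of
different locations. We do so with an inequality that limits how much a
single location can benefit from being coordinated with many others.

We then ask how much of the fluid bound can be guaranteed on an
arbitrary network. With $m$ vehicles and $n$ locations, static prices
guarantee the fraction $m/(m+n-1)$. For smooth demand, we show that
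inventory-dependent prices reduce the loss from order $n/m$ to order
$(n/m)^2$, uniformly over networks. Our first result shows that neither
this order nor our leading constant can be improved.

\subsection{Related Work}

Our work belongs to the literature on pricing in closed queueing
networks. The guarantee $m/(m+n-1)$ is due to \citet{wj16} for
throughput, and to \citet{bfl22} for general objectives; see also
\citet{bs23}. \citet{kq24} design state-dependent policies that do not
need to know the demand rates, and whose long-run loss on a fixed network
is $O(1/m)$. These bounds do not need the smoothness assumed in
Section~\ref{sec:worst}. That state-dependent prices can lower the order
of the loss under smooth demand is known for a single queue
\citep{kr18}. Our bound holds for all networks at once, and is based on a
product-form policy that is a misanthrope process in the sense of
\citet{ct85}.

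The closest paper is \citet{bbc21}, who study the regime in which $m$
grows in proportion to $n$. For hub-and-spoke networks they prove that a
Lagrangian policy is within $O(\sqrt{\log n/n})$ of optimal, and that
static prices are not asymptotically optimal. They also extend their
policy and upper bound to networks with spoke-to-spoke trips, and
evaluate this extension numerically. We know of no earlier asymptotic
optimality result in this regime even for the complete network with
identical arcs. Their demand model is more general than that of
Section~\ref{sec:main}, and their error bound for a single hub is
smaller than ours.

Our analysis also draws on control theory and mathematical physics.
Exponential demand makes the optimality equation linear, as in
\citet{todorov09}, and we use the variational description of its
principal eigenvalue due to \citet{dv75}. The matrix that arises is the
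hopping operator of the phase model of lattice bosons \citep{bik98}, and
our single-location problem is the mean field approximation customary
for such models \citep{fwgf89}. \citet{bh16} justify product
approximations on graphs of high degree for self-adjoint operators with
finitely many states per site. Our inventories are unbounded and our
matrix need not be symmetric, so we give a separate argument.

\section{Model}
\label{sec:model}

\subsection{The Network and the Fluid Bound}

There are $n\ge 2$ locations, joined by the arcs $(i,j)$, $i\neq j$, of
a strongly connected directed graph. The state is a vector
$x\in\naturals_0^n$ of inventories with $|x|=\sum_i x_i=m$. By posting a
price, the platform chooses the rate $d_{ij}$ at which it sells trips on
each arc. This rate lies in a closed interval with left endpoint $0$, and
must be $0$ when $x_i=0$. A sale instantly changes the state to
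$x-e_i+e_j$. Selling at rate $d$ earns profit at rate $r_{ij}(d)$, where
$r_{ij}$ is continuous and concave, with $r_{ij}(0)=0$.

A policy chooses the initial state, and then chooses bounded rates that
may be randomized and may depend on the past. It may park some vehicles
and never use them. Its profit is the upper limit of its expected profit
per unit time, and $\opt$ denotes the supremum of this over all policies.

A vector $d$ of rates is a \emph{circulation} if
$\sum_j d_{ij}=\sum_j d_{ji}$ for each $i$. The fluid value is
\[
\fl=\max\Big\{\sum_{i,j} r_{ij}(d_{ij}) : d \text{ is a feasible circulation}\Big\},
\]
which we assume is attained and positive. Under any policy, the expected
rates averaged over a horizon $T$ form a circulation up to an error
$m/T$. By Jensen's inequality, $\opt\le\fl$ for every fleet size.

We say that demand is \emph{exponential} if the sales rate at price
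$p\in\mathbb{R}$ is $a_{ij}e^{-p}$, and a trip costs the platform
$g_{ij}$. Thus market sizes and costs may vary across arcs, the price
sensitivity is common, and a negative price is a rebate. With
$q_{ij}=a_{ij}e^{-1-g_{ij}}$, we have
\begin{equation}
\label{eq:legendre}
r_{ij}(d)=d\Big(1-\log\frac{d}{q_{ij}}\Big),
\qquad
\max_{d\ge0}\,\{r_{ij}(d)+d\Delta\}=q_{ij}e^{\Delta}.
\end{equation}
We set $q_{ij}=0$ if $(i,j)$ is not an arc. In this case
\begin{equation}
\label{eq:fluid-dual}
\fl=\min_{\theta\in\mathbb{R}^n}\sum_{i,j}q_{ij}e^{\theta_j-\theta_i}.
\end{equation}
Indeed, \eqref{eq:legendre} shows that each sum is an upper bound. At a
minimizer, the summands form a circulation whose profit equals the sum.

\subsection{The Single-Location Problem}

For $\beta\ge0$, define
\[
\sigma(\beta)=\sup\Big\{\sum_{k\ge0}\phi_k\phi_{k+1} :
\phi\ge0,\ \sum_k\phi_k^2=1,\ \sum_k k\phi_k^2\le\beta\Big\},
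\qquad \rho(\beta)=\sigma(\beta)^2 .
\]
Here $\phi_k^2$ is the probability that the location holds $k$ vehicles.
Informally, $\sigma(\beta)$ is the fraction of its trade that a location
retains if its mean inventory is $\beta$ and its partners never run out.
The function $\rho$ is nondecreasing, and the geometric distribution
gives
\begin{equation}
\label{eq:geometric}
\frac{\beta}{1+\beta}\le\rho(\beta)\le1 .
\end{equation}

We show in Appendix~\ref{ap:single} that $\rho$ is concave. We also show
that for $\beta>0$ the supremum is attained by a positive log-concave
sequence $\psi$ with $\sum_k k\psi_k^2=\beta$, which satisfies
\begin{equation}
\label{eq:recursion}
h(\psi_{k-1}+\psi_{k+1})=(E+k)\psi_k,\qquad \psi_{-1}=0,
\end{equation}
for some $h>0$ and $E\ge0$. We write
\[
A(k)=\psi_{k-1}/\psi_k,\qquad B(k)=\psi_{k+1}/\psi_k .
\]
The birth--death chain with birth rates $B$ and death rates $A$ has
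invariant distribution $\psi^2$. Under this distribution, $A$ and $B$
both have mean $\sigma(\beta)$ and second moment at most $1$.

\subsection{The mean field program}

For exponential demand and $\beta\in\mathbb{R}_+^n$, let
\[
\Phi(\beta)=\inf_{\theta\in\mathbb{R}^n}
\sum_{i,j}q_{ij}e^{\theta_j-\theta_i}\sigma(\beta_i)\sigma(\beta_j).
\]
If all $\beta_i$ are positive, strong connectivity implies that the
infimum is attained. For a minimizer $\theta$, we call
$c_{ij}=q_{ij}e^{\theta_j-\theta_i}$ the \emph{balanced rates} at
$\beta$. The first-order condition is
\begin{equation}
\label{eq:balance}
\sum_j c_{ij}\sigma(\beta_j)=\sum_j c_{ji}\sigma(\beta_j)
\qquad\text{for all } i .
\end{equation}

\begin{definition}[Mean field value]
The mean field value is
$\mf=\max\{\Phi(\beta):\beta\ge0,\ \sum_i\beta_i\le m\}$.
\end{definition}

The product $\sigma(\beta_i)\sigma(\beta_j)$ is the geometric mean of
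$\rho(\beta_i)$ and $\rho(\beta_j)$, so $\Phi$ is concave. It is also
upper semicontinuous, so the maximum is attained. By
\eqref{eq:fluid-dual},
\begin{equation}
\label{eq:sandwich}
\rho(m/n)\,\fl\le\mf\le\fl .
\end{equation}

\section{Asymptotic optimality of mean field prices}
\label{sec:main}

In this section demand is exponential, and we treat two classes of
networks. A \emph{gravity network} is one in which
$q_{ij}=o_i\,o'_j\,\gamma_{ij}$, for arbitrary positive origin and
destination weights $o_i,o_j'$ and an arbitrary symmetric matrix
$\gamma\ge0$. Taking $e^{2\theta_i}=o_i/o_i'$ in \eqref{eq:balance} shows
that its balanced rates equal $f_{ij}=\sqrt{q_{ij}q_{ji}}$ for every
$\beta$, and likewise $\fl=\sum_{i,j}f_{ij}$. We measure how concentrated
its traffic is by
\[
\delta=\frac1{\fl}\min\Big\{\sum_i\Big(\sum_j w_{ij}^2\Big)^{1/2} :
w\ge0,\ w_{ij}+w_{ji}=2f_{ij}\Big\}.
\]
This number is small when most trips have at least one endpoint whose
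traffic is spread over many arcs. A \emph{$K$-dense network} is one in
which, after a change of the time unit, $1\le q_{ij}\le K$ for all
$i\ne j$. No symmetry is required of such a network.

\begin{theorem}
\label{thm:main}
Let demand be exponential and let $m>16$. The mean field policy described
below has a profit $J$ that satisfies the following bounds.
\begin{enumerate}
\item[(a)] In every gravity network,
\[
\mf-3m^{-1/4}\,\fl\le J\le\opt\le\mf+\delta\,\fl .
\]
\item[(b)] In every $K$-dense network, the numbers $J$, $\opt$ and $\mf$
lie in an interval of length
\[
2K^3(2\log n+K+2)\big(n^{-1/2}+m^{-1/4}\big)\,\fl .
\]
\end{enumerate}
In particular, if $n\to\infty$ with $m/n$ bounded away from zero, then
$J/\opt\to1$ along gravity networks with $\delta\to0$, and along
$K$-dense networks with $K$ fixed.
\end{theorem}

To describe the policy, let $\beta^*$ solve the mean field program, and
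set
\[
\eps=m^{-1/4},\qquad
\beta_i=\min\{(1-2\eps)\beta_i^*+\eps m/n,\ 1/\eps-1\}.
\]
Let $c_{ij}=q_{ij}e^{\theta_j-\theta_i}$ be the balanced rates at
$\beta$, and let $\psi_i,A_i,B_i$ come from the single-location problem
with mean $\beta_i$. When the vehicles in use are in state $x$, the policy
sells at the rates
\begin{equation}
\label{eq:policy}
d_{ij}(x)=c_{ij}A_i(x_i)B_j(x_j).
\end{equation}
Equivalently, it charges
$g_{ij}+1+\theta_i-\theta_j-\log A_i(x_i)-\log B_j(x_j)$. It starts with
$M\le m$ vehicles in use, where $M$ is chosen to maximize profit. In a
gravity network this is the whole policy. In a dense network, the policy
also makes occasional subsidized moves to and from the parked vehicles,
which we specify in Appendix~\ref{ap:lower}.

The proof compares both $\opt$ and $J$ with $\mf$. We list its steps
here, and give the details in
Appendices~\ref{ap:single}--\ref{ap:lower}.

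\begin{enumerate}
\item We first solve the single-location problem, and use its solution
to prove an inequality for pairs of sequences (Lemma~\ref{lem:pair}).
One consequence is the concavity of $\rho$.

\item Second, we bound $\opt$ by a weighted sum of overlaps $G_{ij}$.
Each overlap measures how close the optimal invariant distribution is to
its image under a trip from $i$ to $j$ (Lemma~\ref{lem:perron}).

\item Third, we show that a spread-out average of the $G_{ij}$ cannot be
much larger than the same average of $\sigma(\beta_i)\sigma(\beta_j)$,
whatever the dependence among the inventories
(Lemma~\ref{lem:overlap}). This gives an upper bound on $\opt$
(Lemma~\ref{lem:upper}).

\item Finally, we show that the policy leaves a product of
single-location distributions invariant. This gives a lower bound on $J$
(Lemma~\ref{lem:lower}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
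Part (a) combines the gravity cases of Lemmas~\ref{lem:upper}
and~\ref{lem:lower}. In a $K$-dense network, the same lemmas place
$J$, $\opt$ and $\mf$ in an interval of length
\[
K^3n^{3/2}+2\eps\fl+\eps Kn^2+K^3(2\log n+K)(n^{3/2}+\eps n^2).
\]
The circulation with all rates equal to $1$ shows that
$\fl\ge n(n-1)\ge n^2/2$, and part (b) follows. The last claim holds
because, by \eqref{eq:geometric} and \eqref{eq:sandwich}, the ratio
$\mf/\fl$ is bounded away from zero.
\end{proof}

The condition $\delta\to0$ requires neither hubs nor expansion. Taking
$w=f$ and applying the Cauchy--Schwarz inequality gives
$\delta\le(n f_{\max}/\fl)^{1/2}$. Thus $\delta\le\sqrt{K/D}$ on any
graph of average degree $D$ whose positive $f_{ij}$ are within a factor
$K$ of each other. If instead every arc touches one of $k$ hubs, assigning
each arc to a hub gives $\delta\le(2kf_{\max}/\fl)^{1/2}$. By the
triangle inequality, superpositions of these two kinds of traffic are
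covered as well.

\section{Worst-Case Analysis for Smooth Demand}
\label{sec:worst}

We now drop both the exponential form of demand and all restrictions on
the network. The only assumption concerns how the fluid profit responds
when all rates are scaled by a common factor.

\begin{definition}
Let $\kappa>0$ and $\eta\in(0,1)$. An instance is
\emph{$(\kappa,\eta)$-smooth} if it has an optimal circulation $f$ such
that $(1+\eta)f$ is feasible and
\[
R(t):=\sum_{i,j}r_{ij}(tf_{ij})\ge\Big(1-\frac\kappa2(t-1)^2\Big)\fl
\qquad\text{for } |t-1|\le\eta .
\]
\end{definition}

Two standard demand models have this property on every network.
\begin{itemize}
\item For exponential demand, $R(t)=(t-t\log t)\fl$. We may take any
$\eta$, with $\kappa=1/(1-\eta)$.
\item For linear demand with arbitrary slopes, intercepts and costs,
$R(t)=(2t-t^2)\fl$ whenever $(1+\eta)f$ is feasible. We may take
$\kappa=2$.
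\end{itemize}

Let $-a_1\approx-2.338$ be the first zero of the Airy function
$\mathrm{Ai}$, and let $\cai=4a_1^3/27\approx1.894$.

\begin{theorem}
\label{thm:worst}
For all $\kappa,\eta$ and $\eps>0$, there is an $N$ with the following
property. Every $(\kappa,\eta)$-smooth instance with $m/n\ge N$ has a
policy whose price on each arc depends only on the numbers of vehicles in
use at its endpoints, and whose profit $J$ satisfies
\[
J\ge\big(1-16\kappa\,(n/m)^2\big)\fl .
\]
If also $n\ge N$, then there is such a policy with
\[
J\ge\big(1-(\kappa\cai+\eps)(n/m)^2\big)\fl .
\]
\end{theorem}

The policy is built from a positive log-concave distribution $\pi$ on
$\naturals_0$. With $\pi(-1)=0$, it sells at the rates
$f_{ij}\tau(x_i,x_j)$, where
\begin{equation}
\label{eq:tau}
\tau(a,b)=\frac{\pi(a-1)\pi(b)+\pi(a)\pi(b+1)-\pi(0)\pi(a+b+1)}{2\pi(a)\pi(b)} .
\end{equation}
Note that $\tau(0,b)=0$, and that $\tau\ge0$ by log-concavity. The
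following lemma explains why the network does not enter the bound. It and
Theorem~\ref{thm:worst} are proved in Appendix~\ref{ap:worst}.

\begin{lemma}
\label{lem:product}
For every circulation $f$ and every $M$, the distribution
$\pi^{\otimes n}$ conditioned on $|x|=M$ is invariant under the rates
$f_{ij}\tau(x_i,x_j)$.
\end{lemma}

The next result, proved in Appendix~\ref{ap:sharp}, shows that $\cai$
cannot be replaced by a smaller number in Theorem~\ref{thm:worst}, even
if all policies are allowed.

\begin{corollary}
\label{cor:sharp}
Let demand be exponential with $q_{ij}=1$ for all $i\ne j$. If
$n\to\infty$ and $m/n\to\beta>0$, then $\opt/\fl\to\rho(\beta)$.
Moreover, $\beta^2(1-\rho(\beta))\to\cai$ as $\beta\to\infty$.
\end{corollary}

Together with \eqref{eq:sandwich} and Theorem~\ref{thm:main}(a), this
also shows that at each fixed density $\beta$, the worst limiting value
of $\opt/\fl$ over all gravity networks is exactly $\rho(\beta)$.

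\section{Conclusion}
\label{sec:conclusion}

With exponential demand, a large network can be priced nearly optimally
one location at a time, even when no hub separates the locations. With
any smooth demand, the inventories at the two ends of a trip carry enough
information to attain the best worst-case order of loss.

Several cases remain open. At a fixed density, we have not found
asymptotically optimal policies for other demand curves, for prices that
must stay above a floor, or for networks of bounded degree. Nor have we
treated sparse networks without the gravity form. Finally, our trips are
instantaneous, and it would be useful to extend the overlap bound to
models that keep track of vehicles in transit.

\appendix

\section{Solution of the single-location problem}
\label{ap:single}

\begin{lemma}
\label{lem:existence}
For every $\beta>0$, there are $h>0$, $E\ge0$ and a positive log-concave
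solution $\psi$ of \eqref{eq:recursion} with $\sum_k\psi_k^2=1$ and
$\sum_kk\psi_k^2=\beta$. With $s=\sum_k\psi_k\psi_{k+1}$, we have
$E+\beta=2hs$.
\end{lemma}

\begin{proof}
For $h>0$, consider the operator
$\phi\mapsto(h\phi_{k-1}+h\phi_{k+1}-k\phi_k)_k$ on
$\ell^2(\naturals_0)$. It is self-adjoint and bounded above, and has
compact resolvent. Its entries next to the diagonal are positive, so its
top eigenvalue $E$ is simple and has a positive unit eigenvector $\psi$.
Both depend continuously on $h$, and hence so does the mean
$\beta(h)=2hs-E$. Testing with the first basis vector gives $E\ge0$, so
$\beta(h)\le2h\to0$ as $h\to0$.

Testing with normalized indicators of long intervals shows that $s\to1$
as $h\to\infty$. If $\beta(h)$ stayed bounded along such a sequence, a
subsequence of the eigenvectors would converge in $\ell^2$ to a unit
vector $\phi$ with $\sum_k\phi_k\phi_{k+1}=1$. Such a vector must be
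constant, which is impossible. Hence $\beta(h)$ takes every positive
value.

Finally, let $D_k=\psi_k^2-\psi_{k-1}\psi_{k+1}$. By
\eqref{eq:recursion},
\[
D_k-D_{k+1}=\psi_k(\psi_k+\psi_{k+2})-\psi_{k+1}(\psi_{k-1}+\psi_{k+1})
=\psi_k\psi_{k+1}/h>0 .
\]
Since $D_k\to0$, all $D_k$ are positive.
\end{proof}

\begin{lemma}
\label{lem:pair}
In the notation of Lemma~\ref{lem:existence}, let $\phi,y\in\ell^2$ be
nonnegative, with $\sum_k\phi_k^2=1$ and $\sum_kk\phi_k^2\le\beta'$. Then
\begin{equation}
\label{eq:pair}
\Big(\sum_k\min\{y_k\phi_{k+1},\,y_{k+1}\phi_k\}\Big)^2
\le\Big(s^2+\frac sh(\beta'-\beta)\Big)\sum_ky_k^2 .
\end{equation}
Consequently, $\sigma(\beta)=s$, and $\rho$ is concave.
\end{lemma}

\begin{proof}
Define
\[
a_k=\sum_{l\le k}\psi_l^2(s-A(l)),\qquad
b_k=\sum_{l\le k}\psi_l^2(B(l)-s),\qquad a_{-1}=b_{-1}=0 .
\]
The function $A$ is increasing, $B$ is decreasing, and both have mean
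$s$ under $\psi^2$. Hence $a_k,b_k\ge0$. Telescoping gives
$a_k+b_k=\psi_k\psi_{k+1}$. From this and \eqref{eq:recursion},
\[
a_k+b_{k-1}=s\psi_k^2,\qquad
a_{k-1}+b_k=\Big(\frac{E+k}{h}-s\Big)\psi_k^2 .
\]
A minimum is at most a weighted average, so the sum on the left of
\eqref{eq:pair} is at most
\[
\sum_k\Big(a_k\frac{y_k}{\psi_k}\frac{\phi_{k+1}}{\psi_{k+1}}
+b_k\frac{y_{k+1}}{\psi_{k+1}}\frac{\phi_k}{\psi_k}\Big).
\]
By the Cauchy--Schwarz inequality, the square of this is at most
\[
\Big(\sum_k\frac{a_k+b_{k-1}}{\psi_k^2}\,y_k^2\Big)
\Big(\sum_k\frac{a_{k-1}+b_k}{\psi_k^2}\,\phi_k^2\Big)
\le s\Big(\frac{E+\beta'}{h}-s\Big)\sum_ky_k^2 .
\]
Substituting $E=2hs-\beta$ proves \eqref{eq:pair}.

Taking $y=\phi$ gives $\rho(\beta')\le s^2+(s/h)(\beta'-\beta)$ for all
$\beta'\ge0$. At $\beta'=\beta$, the choice $\phi=\psi$ gives equality.
Thus $\sigma(\beta)=s$, and $\rho$ has a supporting line at every
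positive point.
\end{proof}

The sequence $\psi_k$ is proportional to the Bessel function
$J_{E+k}(2h)$, and the concavity of $\rho$ is closely related to the
convexity of squared Bessel zeros studied by \citet{el84}. We do not use
this connection. We do need the following standard fact.

\begin{lemma}
\label{lem:variance}
A positive log-concave distribution $\pi$ on $\naturals_0$ with mean
$\mu$ has variance at most $\mu(1+\mu)$.
\end{lemma}

\begin{proof}
Let $\pi'$ be geometric with mean $\mu$, and hence variance
$\mu(1+\mu)$. Suppose $\pi\neq\pi'$. Since $\log(\pi/\pi')$ is concave,
the set where $\pi>\pi'$ is an interval. It is bounded, since otherwise
$\pi$ would have the larger mean. If its endpoints are $k_1$ and $k_2$,
then $\sum_k(\pi(k)-\pi'(k))(k-k_1)(k-k_2)\le0$, and the left side is the
difference of the two variances.
\end{proof}

\section{Upper bound on the optimal profit}
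\label{ap:upper}

For a finitely supported distribution $\nu$ on $\naturals_0^n$ and
$i\neq j$, define the overlap
\[
G_{ij}=\sum_{y\in\naturals_0^n}\sqrt{\nu(y+e_i)\,\nu(y+e_j)} .
\]

\begin{lemma}
\label{lem:perron}
For exponential demand, there is a positive distribution $\nu$ on
$\{|x|=m\}$ such that
$\opt\le\sum_{i,j}q_{ij}e^{\theta_j-\theta_i}G_{ij}$ for all $\theta$.
\end{lemma}

\begin{proof}
Let $H$ be the matrix on $\{|x|=m\}$ with $H(x,x-e_i+e_j)=q_{ij}$ when
$x_i\ge1$, and all other entries zero. It is irreducible. Let $\Lambda$
be its Perron eigenvalue, and let $\ell$ and $u$ be positive left and
right eigenvectors, scaled so that $\nu(x)=\ell(x)u(x)$ is a
distribution. With $V=\log u$, \eqref{eq:legendre} gives, for all
feasible rates,
\[
\sum_{i,j:\,x_i\ge1}\big[r_{ij}(d_{ij})+d_{ij}(V(x-e_i+e_j)-V(x))\big]
\le\frac{(Hu)(x)}{u(x)}=\Lambda .
\]
Since $V$ is bounded, Dynkin's formula yields $\opt\le\Lambda$.

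The distribution $\ell(x)H(x,x')u(x')/\Lambda$ on pairs $(x,x')$ has both
marginals equal to $\nu$. By Jensen's inequality, the mean of
$e^{W(x')-W(x)}$ under it is at least $1$, for any function $W$. Choosing
$e^{W(x)}=e^{\theta\cdot x}\sqrt{\ell(x)/u(x)}$ gives
\[
\Lambda\le\sum_{x,x'}H(x,x')\,e^{\theta\cdot(x'-x)}\sqrt{\nu(x)\nu(x')}
=\sum_{i,j}q_{ij}e^{\theta_j-\theta_i}G_{ij}. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:overlap}
Let $\nu$ be finitely supported with $\expec_\nu x_i>0$ for all $i$, and
let $\sigma_i=\sigma(\expec_\nu x_i)$. For every $i$ and every
$\alpha\in\mathbb{R}_+^n$,
\[
\sum_{j\ne i}\alpha_jG_{ij}\le\sigma_i\Big(\sum_j\alpha_j\sigma_j+\|\alpha\|_2\Big).
\]
\end{lemma}

\begin{proof}
Assume $\alpha\neq0$, and let
$Q=\|\alpha\|_2^2+\sum_{j\ne l}\alpha_j\alpha_lG_{jl}$. We first show
that
\begin{equation}
\label{eq:self}
\sum_{j\ne i}\alpha_jG_{ij}\le\sigma_i\sqrt Q\qquad\text{for all } i .
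\end{equation}

Let $T_j$ be the shift $(T_j\varphi)(x)=\varphi(x+e_j)$ on square-summable
functions. Its adjoint $T_j^*$ is an isometry, $T_j$ is a contraction,
and $T_j$ commutes with $T_l^*$ for $j\ne l$. Fix $i$, and let
$Y=\sum_{j\ne i}\alpha_jT_j$. On expanding the squares, the cross terms
of $\|Y\varphi\|^2$ and $\|Y^*\varphi\|^2$ agree, so
$\|Y\varphi\|\le\|Y^*\varphi\|$ for every real $\varphi$.

Now let $\varphi=\sqrt\nu$, so that
$G_{jl}=\langle T_j\varphi,T_l\varphi\rangle$. Let $\varphi^k$ be the
restriction of $\varphi$ to $\{x_i=k\}$, viewed as a function of the
other coordinates. Put $\phi_k=\|\varphi^k\|$ and
$y_k=\|Y^*\varphi^k\|$. Then $\phi_k^2=\nu(x_i=k)$. Also
$\sum_ky_k^2=\|Y^*\varphi\|^2\le Q$, because $\|Y^*\varphi\|^2$ is
obtained from $Q$ by deleting the nonnegative terms that contain
$\alpha_i$. We have
\[
\sum_{j\ne i}\alpha_jG_{ij}
=\sum_k\langle\varphi^{k+1},Y\varphi^k\rangle
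=\sum_k\langle Y^*\varphi^{k+1},\varphi^k\rangle .
\]
The two forms of the $k$th term show that it is at most both
$y_k\phi_{k+1}$ and $y_{k+1}\phi_k$. Lemma~\ref{lem:pair}, with
$\beta=\beta'=\expec_\nu x_i$, now gives \eqref{eq:self}.

Multiplying \eqref{eq:self} by $\alpha_i$ and summing gives
$Q-\|\alpha\|_2^2\le\sqrt Q\sum_i\alpha_i\sigma_i$. Since
$\sqrt Q\ge\|\alpha\|_2$, we obtain
$\sqrt Q\le\sum_i\alpha_i\sigma_i+\|\alpha\|_2$. Substituting this in
\eqref{eq:self} completes the proof.
\end{proof}

\begin{lemma}
\label{lem:rates}
In a $K$-dense network, the balanced rates at any positive $\beta$
satisfy $c_{ij}\le K^3$.
\end{lemma}

\begin{proof}
Write $\sigma_j=\sigma(\beta_j)$. Apply \eqref{eq:balance} at a location
where $\theta$ is largest and at one where it is smallest. This gives
\[
\sum_j\sigma_je^{\theta_{\max}-\theta_j}\le K\sum_j\sigma_j,
\qquad
\sum_j\sigma_je^{\theta_j-\theta_{\min}}\le K\sum_j\sigma_j .
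\]
By the Cauchy--Schwarz inequality,
$e^{\theta_{\max}-\theta_{\min}}\le K^2$.
\end{proof}

\begin{lemma}
\label{lem:upper}
In a gravity network, $\opt\le\mf+\delta\,\fl$. In a $K$-dense network,
$\opt\le\mf+K^3n^{3/2}$.
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:perron}, and let $c$ be the balanced rates
at its mean vector, whose entries are positive and sum to $m$. Let
$w\ge0$ satisfy $w_{ij}+w_{ji}=c_{ij}+c_{ji}$. Since $G$ is symmetric,
Lemma~\ref{lem:overlap} applied to each row of $w$ gives
\[
\opt\le\sum_{i,j}w_{ij}G_{ij}
\le\sum_{i,j}c_{ij}\sigma_i\sigma_j+\sum_i\Big(\sum_jw_{ij}^2\Big)^{1/2}.
\]
The first term on the right is $\Phi(\expec_\nu x)\le\mf$. In a gravity
network, choose the $w$ that attains $\delta$. In a dense network, choose
$w=c$ and use Lemma~\ref{lem:rates}.
\end{proof}

\section{Profit of the mean field policy}
\label{ap:lower}

We use the notation of \eqref{eq:policy}, and write
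$\sigma_i=\sigma(\beta_i)$. Probabilities and expectations refer to the
distribution $\Pi(x)=\prod_i\psi_i(x_i)^2$ on $\naturals_0^n$. Its
marginals have exponential tails, and $A_i$ grows at most linearly by
\eqref{eq:recursion}, so all the expectations below are finite.

By concavity of $\rho$ and \eqref{eq:geometric}, we have
$\rho(\beta_i)\ge(1-2\eps)\rho(\beta_i^*)$. The total $|x|$ has mean at
most $(1-\eps)m$ and, by Lemma~\ref{lem:variance}, variance at most
$m/\eps$. Therefore
\begin{equation}
\label{eq:trim}
\Phi(\beta)\ge\mf-2\eps\fl,\qquad
\prob(|x|>m)\le\frac1{\eps^3m}=\eps .
\end{equation}

Let $P(x)=\sum_{i,j}r_{ij}(d_{ij}(x))$ be the profit rate, and let
$\lambda_i=\expec[B_i\log B_i]/\sigma_i$. Since $A_i(k+1)=1/B_i(k)$, we
have $\expec[A_i\log A_i]=-\sigma_i\lambda_i$. By \eqref{eq:balance},
the rates $c_{ij}\sigma_i\sigma_j$ form a circulation, and hence
\begin{equation}
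\label{eq:meanprofit}
\expec P=\sum_{i,j}c_{ij}\sigma_i\sigma_j
(1+\theta_i-\theta_j+\lambda_i-\lambda_j)=\Phi(\beta).
\end{equation}

Next, let $\zeta_i(x)=\sum_{j\neq i}(c_{ji}-c_{ij})B_j(x_j)$, which does
not depend on $x_i$. Consider an auxiliary chain on $\naturals_0^n$ that
makes trips at the rates \eqref{eq:policy}, and also makes
\emph{corrections}: it adds a vehicle at $i$ at rate
$B_i(x_i)\zeta_i(x)^-$, and removes one at rate $A_i(x_i)\zeta_i(x)^+$.
The rate of additions is bounded, so the chain does not explode.

\begin{lemma}
\label{lem:invariant}
The distribution $\Pi$ is invariant for the auxiliary chain.
\end{lemma}

\begin{proof}
Fix $y\in\naturals_0^n$. The probability flow of trips from $y+e_i$ to
$y+e_j$ is $c_{ij}\Pi(y)B_i(y_i)B_j(y_j)$. These flows bring a net amount
$\Pi(y)B_i(y_i)\zeta_i(y)$ into $y+e_i$. The net flow of corrections from
$y+e_i$ to $y$ is the same amount, and $\sum_iB_i(y_i)\zeta_i(y)=0$. Thus
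the flows associated with $y$ are balanced at every state. Every
transition is associated with exactly one $y$, so summing over $y$ proves
the claim.
\end{proof}

In a gravity network $\zeta=0$, so there are no corrections. In a dense
network, the policy follows the auxiliary chain, and keeps its parked
vehicles at location $1$. Thus an auxiliary state $x$ with $|x|\le m$
corresponds to the real state $x+(m-|x|)e_1$, and trips from such states
are real sales. When a correction occurs, the policy stops the auxiliary
clock. If the correction has made $|x|>m$, it simulates the chain,
taking no real time, until $|x|\le m$ again. It then moves vehicles one
at a time to reach the new real state. To move a vehicle from $i$ to $j$,
it sells at rate $n^2$ on $(i,j)$, with all other arcs closed, until one
sale occurs. Such a move has mean duration $n^{-2}$, and earns
$1-\log(n^2/q_{ij})\ge-2\log n$.

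\begin{lemma}
\label{lem:lower}
In a gravity network, $J\ge\mf-3\eps\fl$. In a $K$-dense network,
\[
J\ge\mf-2\eps\fl-\eps Kn^2-K^3(2\log n+K)(n^{3/2}+\eps n^2).
\]
Here we take $J=0$, obtained by selling nothing, if every choice of $M$
gives a negative profit.
\end{lemma}

\begin{proof}
In a gravity network, Lemma~\ref{lem:invariant} shows that the profit
with $M$ vehicles in use is $J_M=\expec[P\mid|x|=M]$. We have
$J_M\le\fl$ for all $M$. By \eqref{eq:trim} and \eqref{eq:meanprofit},
\[
J\ge\sum_{M\le m}\prob(|x|=M)J_M\ge\Phi(\beta)-\eps\fl\ge\mf-3\eps\fl .
\]

In a dense network, call a transition of the auxiliary chain
\emph{unsold} if it is a correction, or a trip made while $|x|>m$. Each
transition changes $x+(m-|x|)e_1$ by the movement of at most one vehicle.
Thus the number of subsidized moves is at most the number of unsold
transitions. Let $U$ be the stationary rate of unsold transitions.

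By \eqref{eq:balance}, $\zeta_i$ has mean zero. By
Lemma~\ref{lem:rates} and independence, its variance is at most $K^6n$.
The rate of corrections is therefore
$\sum_i\sigma_i\expec|\zeta_i|\le K^3n^{3/2}$. Further, by the
Cauchy--Schwarz inequality,
\[
\expec[A_iB_j\,\ind\{|x|>m\}]
=\sum_{|x|>m,\ x_i\ge1}\sqrt{\Pi(x)\Pi(x-e_i+e_j)}\le\eps .
\]
Hence $U\le K^3(n^{3/2}+\eps n^2)$. Define
\[
\Psi=\expec[P\,\ind\{|x|\le m\}]-(2\log n+K)U .
\]
Since $P\le\sum_{i,j}q_{ij}\le Kn^2$, \eqref{eq:trim} and
\eqref{eq:meanprofit} show that $\Psi$ is at least the claimed bound. It
remains to prove $J\ge\Psi$ when $\Psi>0$.

The quantity $\Psi$ is linear in the invariant distribution. We may
therefore replace $\Pi$ by its normalized restriction to some closed
communicating class without decreasing $\Psi$. This class is a union of
sets $\{|x|=M\}$, at least one of which has $M\le m$. Start the policy
there, and let $U$ and $\Psi$ now refer to this class. By the ergodic
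theorem, each unit of auxiliary time yields on average a profit of at
least $\Psi+KU>0$, and takes real time at most $1+U/n^2$. Thus
$J(1+U/n^2)\ge\Psi+KU$. Since $J\le\fl\le Kn^2$, we obtain $J\ge\Psi$.
\end{proof}

\section{A product-form policy for arbitrary networks}
\label{ap:worst}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $W(a,b)=\pi(a)\pi(b)\tau(a,b)$, with $W(a,-1)=0$. For all
$a,b\ge0$, including $b=0$, \eqref{eq:tau} gives
\[
2W(a+1,b-1)=\pi(a)\pi(b-1)+\pi(a+1)\pi(b)-\pi(0)\pi(a+b+1).
\]
With $\chi(a)=(\pi(a-1)-\pi(a+1))/(2\pi(a))$, it follows that
\[
W(a,b)-W(a+1,b-1)=\pi(a)\pi(b)\,(\chi(a)-\chi(b)).
\]
The net probability flow out of a state $x$ is therefore proportional to
$\sum_{i,j}f_{ij}(\chi(x_i)-\chi(x_j))$. This vanishes because $f$ is a
circulation.
\end{proof}

To choose $\pi$, we use the fact that the operator $-d^2/dt^2+t$ on
$(0,\infty)$, with a Dirichlet condition at $0$, has lowest eigenvalue
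$a_1$ and eigenfunction $\mathrm{Ai}(t-a_1)$. Applying its Rayleigh
inequality to dilations of a function $\varphi$, and optimizing over the
dilation, gives
\begin{equation}
\label{eq:airy}
\Big(\int\varphi'^2\Big)\Big(\int t\varphi^2\Big)^2
\ge\cai\Big(\int\varphi^2\Big)^3
\qquad\text{whenever }\varphi(0)=0,
\end{equation}
with equality for the eigenfunction.

\begin{lemma}
\label{lem:airy}
For every $\eps>0$, there are positive log-concave distributions
$\pi_L$, indexed by large real $L$, with the following properties. Their
means satisfy $\mu_L/L\to\bar\mu\in(0,\infty)$. The function
\eqref{eq:tau} satisfies $\tau\le1+\eta$. If $a$ and $b$ are independent
with law $\pi_L$, then
\[
\lim_{L\to\infty}\mu_L^2\,\expec(\tau(a,b)-1)^2\le2\cai+\eps,
\qquad
\prob(\tau(a,b)<1-\eta)=o(L^{-2}).
\]
\end{lemma}

\begin{proof}
The function $\varphi(t)=\mathrm{Ai}(t-a_1)$ is log-concave on
$(0,\infty)$, because $\varphi'^2-\varphi\varphi''=\int_t^\infty\varphi^2$.
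Replace $\log\varphi$ by its tangent line beyond a large point, and
normalize so that $\int\varphi^2=1$. If the point is large enough, the new
function satisfies
\[
2\bar\mu^2\int\varphi'^2\le2\cai+\eps,
\qquad\text{where }\bar\mu=\int t\varphi^2 .
\]
It is log-concave and continuously differentiable, has an exponential
tail, and is of order $t$ near $0$. Also, $|\varphi'/\varphi|\le C(1+1/t)$
for some constant $C$.

Let $\pi(k)=\pi_L(k)$ be proportional to $\varphi((k+k_0)/L)^2$, for a
fixed $k_0\ge1$. By Riemann sums, the normalizing constant is asymptotic
to $L$, and $\mu_L/L\to\bar\mu$. Write $\tau=(u+v-z)/2$, where
\[
u=\frac{\pi(a-1)}{\pi(a)},\qquad v=\frac{\pi(b+1)}{\pi(b)},\qquad
z=\frac{\pi(0)\pi(a+b+1)}{\pi(a)\pi(b)} .
\]
We have $|\log(\pi(k+1)/\pi(k))|\le2C(1/L+1/(k+k_0))$. We may thus choose
$k_0$ so that, for large $L$, both $v$ and (when $a\ge1$) $u$ are within
$\eta/2$ of $1$. In particular, $\tau\le1+\eta$.

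Note that $\pi(0)=O(L^{-3})$, and that $(1+1/t)^2\varphi(t)^2$ is bounded
by a decaying exponential. By dominated convergence, $L^2\expec(u-1)^2$
and $L^2\expec(v-1)^2$ both tend to $4\int\varphi'^2$. Since
$\expec u=1$ and $u$ is independent of $v$,
\[
L^2\,\expec\Big(\frac{u+v}2-1\Big)^2\to2\int\varphi'^2 .
\]

Next, let $k_1=\lceil\sqrt L\,\rceil$. By log-concavity, the ratio
$z/v=\pi(0)\pi(a+b+1)/(\pi(a)\pi(b+1))$ is at most $1$, and is
nonincreasing in each of $a$ and $b$. So $z\le2$ always, and for
$a,b\ge k_1$,
\[
z\le\frac{2\pi(0)\pi(2k_1)}{\pi(k_1)^2}=O(1/L).
\]
Direct summation gives $\expec z=\pi(0)\mu_L$ and
$\expec[z\,\ind\{\min(a,b)<k_1\}]\le2k_1\pi(0)$. Hence
\[
\expec z^2\le4k_1\pi(0)+O(1/L)\,\pi(0)\mu_L=O(L^{-5/2}),
\]
and so $L^2\expec(\tau-1)^2\to2\int\varphi'^2$. Finally, $\tau<1-\eta$
requires either $a=0$ or $z>\eta$, and these events have probability
$O(L^{-5/2})$.
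\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $x$ have law $\pi_L^{\otimes n}$, and let $J_M$ be the profit under
the invariant distribution of Lemma~\ref{lem:product} with $M$ vehicles.
The pair $(x_i,x_j)$ has the same law for every arc, so
$\sum_M\prob(|x|=M)J_M=\expec R(\tau)$. By concavity, $R\ge0$ on $[0,1]$.
Each difference $\fl-J_M$ is nonnegative. Hence some $M\le m$ satisfies
\begin{equation}
\label{eq:sector}
1-\frac{J_M}{\fl}\le
\frac{\frac\kappa2\expec(\tau-1)^2+\prob(\tau<1-\eta)}{\prob(|x|\le m)} .
\end{equation}

Fix a small $\eps'>0$. By Lemma~\ref{lem:airy}, we can arrange that the
numerator is at most $\kappa(\cai+\eps')/\mu_L^2$ for all large $L$.
Let $\beta=m/n$ be large. We can choose $L$ with
$(1-\eps')\beta/2\le\mu_L\le\beta/2$. By Markov's inequality, the
denominator is then at least $1/2$. Since $8\cai<16$, this proves the
first bound.

For the second, choose $L$ with
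$(1-2\eps')\beta\le\mu_L\le(1-\eps')\beta$. Lemma~\ref{lem:variance} and
Chebyshev's inequality give $\prob(|x|>m)\le2/(\eps'^2n)$. Taking
$\eps'$ small and then $N$ large in \eqref{eq:sector} proves the claim.
None of these choices depends on the network.
\end{proof}

\section{Sharpness of the constant}
\label{ap:sharp}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The network is a gravity network with $\fl=n(n-1)$ and
$\delta\le(n-1)^{-1/2}$. The inequality
$2\sigma(\beta_i)\sigma(\beta_j)\le\rho(\beta_i)+\rho(\beta_j)$ and the
concavity of $\rho$ give $\mf\le\rho(m/n)\fl$. By \eqref{eq:sandwich},
equality holds. The first claim now follows from
Theorem~\ref{thm:main}(a).

Exponential demand is smooth with $\kappa$ arbitrarily close to $1$.
The first claim and Theorem~\ref{thm:worst} therefore give
$\limsup\beta^2(1-\rho(\beta))\le\cai$.

For the converse, let $\psi$ solve the single-location problem with mean
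$\beta$. Let $\varphi$ be the piecewise linear function with
$\varphi(k+1)=\psi_k$ for $k\ge-1$, and put $D=2(1-\sigma(\beta))$. Then
\[
\int\varphi'^2=D,\qquad \int\varphi^2=1-\frac D6,\qquad
\int t\varphi^2\le\beta+1,
\]
where the last bound holds because $\varphi^2$ lies below the linear
interpolation of its values at the integers. By \eqref{eq:airy},
$(\beta+1)^2D\ge\cai(1-D/6)^3$. Since $1-\rho(\beta)=D(1-D/4)$, and
$D\to0$ by \eqref{eq:geometric}, we conclude that
$\liminf\beta^2(1-\rho(\beta))\ge\cai$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Balseiro et~al.(2021)]{bbc21}
Balseiro, S.~R., Brown, D.~B., \& Chen, C. 2021.
Dynamic pricing of relocating resources in large networks.
\emph{Management Science}, \textbf{67}(7).

\bibitem[Banerjee et~al.(2022)]{bfl22}
Banerjee, S., Freund, D., \& Lykouris, T. 2022.
Pricing and optimization in shared vehicle systems: An approximation
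framework. \emph{Operations Research}, \textbf{70}(3).

\bibitem[Benjaafar \& Shen(2023)]{bs23}
Benjaafar, S., \& Shen, X. 2023.
Pricing in on-demand and one-way vehicle-sharing networks.
\emph{Operations Research}, \textbf{71}(5).

\bibitem[Bogoliubov et~al.(1998)]{bik98}
Bogoliubov, N.~M., Izergin, A.~G., \& Kitanine, N.~A. 1998.
Correlation functions for a strongly correlated boson system.
\emph{Nuclear Physics B}, \textbf{516}.

\bibitem[Brand\~ao \& Harrow(2016)]{bh16}
Brand\~ao, F.~G.~S.~L., \& Harrow, A.~W. 2016.
Product-state approximations to quantum states.
\emph{Communications in Mathematical Physics}, \textbf{342}.

\bibitem[Cocozza-Thivent(1985)]{ct85}
Cocozza-Thivent, C. 1985. Processus des misanthropes.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte
Gebiete}, \textbf{70}.

\bibitem[Donsker \& Varadhan(1975)]{dv75}
Donsker, M.~D., \& Varadhan, S.~R.~S. 1975.
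On a variational formula for the principal eigenvalue for operators with
maximum principle. \emph{Proceedings of the National Academy of
Sciences}, \textbf{72}(3).

\bibitem[Elbert \& Laforgia(1984)]{el84}
Elbert, \'A., \& Laforgia, A. 1984.
On the square of the zeros of Bessel functions.
\emph{SIAM Journal on Mathematical Analysis}, \textbf{15}(1).

\bibitem[Fisher et~al.(1989)]{fwgf89}
Fisher, M.~P.~A., Weichman, P.~B., Grinstein, G., \& Fisher, D.~S. 1989.
Boson localization and the superfluid-insulator transition.
\emph{Physical Review B}, \textbf{40}(1).

\bibitem[Kanoria \& Qian(2024)]{kq24}
Kanoria, Y., \& Qian, P. 2024.
Blind dynamic resource allocation in closed networks via mirror
backpressure. \emph{Management Science}, \textbf{70}(8).

\bibitem[Kim \& Randhawa(2018)]{kr18}
Kim, J., \& Randhawa, R.~S. 2018.
The value of dynamic pricing in large queueing systems.
\emph{Operations Research}, \textbf{66}(2).

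\bibitem[Todorov(2009)]{todorov09}
Todorov, E. 2009. Efficient computation of optimal actions.
\emph{Proceedings of the National Academy of Sciences}, \textbf{106}(28).

\bibitem[Waserhole \& Jost(2016)]{wj16}
Waserhole, A., \& Jost, V. 2016.
Pricing in vehicle sharing systems: Optimization in queuing networks with
product forms. \emph{EURO Journal on Transportation and Logistics},
\textbf{5}(3).

\end{thebibliography}

\end{document}
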